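\documentclass[oneside,11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue,urlcolor=cyan]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{RMK}[Thm]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\id}{\operatorname{id}}

\title{A short proof of the non-linear microlocal cut-off lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zhang's non-linear microlocal cut-off lemma. Sheaf quantization, wrapping and integral kernels are replaced by a bump function and by the symmetry between a closed set and the closure of its complement. The proof also removes the zero section from both the hypothesis and the conclusion of the lemma.
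\end{abstract}

\maketitle

\section{Introduction}

Cut-off lemmas allow one to localize a sheaf in the cotangent directions. The classical ones depend on a convex cone in a vector space; see \cite[Proposition 5.2.3, Lemma 6.1.5]{KS} and \cite{Tam,GS}. In \cite{Zha}, Zhang proved a version for arbitrary manifolds and arbitrary conic closed sets.

To state it, let $M$ be a smooth manifold, let $Z\subset T^*M$ be a conic closed set, and put $U=T^*M\setminus Z$. The sheaves with microsupport in $Z$ form a full subcategory $\Sh_Z(M)\subset\Sh(M)$. The two adjoints of its inclusion give the \emph{non-linear microlocal cut-off functors}, which fit into fiber sequences $L_U\to\id\to L_Z$ and $R_Z\to\id\to R_U$. Their definition is recalled in Section~\ref{sec:verdier}. The purpose of this article is to give an elementary proof of the following result.

\begin{Thm}[Non-linear microlocal cut-off lemma]\label{thm:main}
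Let $F\in\Sh(M)$.
\begin{enumerate}
\item
\begin{enumerate}
\item Each of $F\to L_Z(F)$ and $R_Z(F)\to F$ is invertible exactly when $SS(F)\subset Z$.
\item $L_U(F)\to F$ is invertible exactly when $F\in{}^\perp\Sh_Z(M)$, and $F\to R_U(F)$ is invertible exactly when $F\in\Sh_Z(M)^\perp$.
\end{enumerate}
\item
\begin{enumerate}
\item Both $L_U(F)\to F$ and $F\to R_U(F)$ are isomorphisms on $U$.
\item Both $F\to L_Z(F)$ and $R_Z(F)\to F$ are isomorphisms on $\Int(Z)$. That is,
\[SS(L_U(F))\cup SS(R_U(F))\subset\overline U.\]
\end{enumerate}
\end{enumerate}
\end{Thm}

This contains \cite[Theorem 1.1]{Zha}, where (2)(b) is proved under the assumption $0_M\subset Z$ and with the bound $\overline U\cup 0_M$. The other three statements are formal.

Zhang's proof of (2)(b) represents $L_U$ and $R_U$ by an integral kernel. Kuo's wrapping formula \cite{Kuo} expresses this kernel as a colimit built from Guillermou--Kashiwara--Schapira quantizations \cite{GKS}. The terms of the colimit are estimated by means of quantized contact transformations, and the estimate is then carried through the colimit and through the integral transforms. We are not aware of another proof in the literature.

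We deduce (2)(b) instead from a statement in which two closed sets play symmetric roles.

\begin{Thm}[Proposition~\ref{prop:key} below]\label{thm:intro-key}
If two conic closed sets $Z$ and $X$ cover $T^*M$, then both semi-orthogonal complements of $\Sh_Z(M)$ are contained in $\Sh_X(M)$.
\end{Thm}

The proof has two steps. First, the stalk $(\Gamma_{\{\varphi\geq0\}}G)_x$ that defines the microsupport is computed by morphisms to $G$ from constant sheaves on the sets $\{0\leq\varphi<\rho\}$, where $\rho$ is a small bump function. If $d\varphi(x)\notin X$, these sheaves belong to $\Sh_Z(M)$. This settles the right complement. Second, the statement for the left complement follows formally from the first step with $Z$ and $X$ exchanged. Apart from the existence of the functors, which the statement of Theorem~\ref{thm:main} presupposes, we use only the definition of the microsupport and the microsupport of a half-space.

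The sets $\{0\leq\varphi<\rho\}$ are instances of the $\Omega$-lenses of Guillermou and Viterbo \cite[Definition 3.1]{GV}, and the idea of testing sheaves against them is theirs. Away from the zero section, our Lemma~\ref{lem:lens} makes explicit two observations of that paper, found after Definition 3.1 and in the proof of Lemma 3.2. It is also known that the lenses for $U\setminus 0_M$ generate ${}^\perp\Sh_Z(M)$ when $0_M\subset Z$; see \cite[Remark 4.2]{Zha}, which refers to \cite{JT}. That fact could be used to bound $SS(L_U(F))$, but we need neither it nor the lens criterion \cite[Lemmas 3.2, 3.3]{GV} from which it comes. What we add is the use of lenses inside $Z$, as objects of $\Sh_Z(M)$, together with the exchange of $Z$ and $X$.

\subsubsection*{Category convention}
Categories are $\infty$-categories. Sheaves take values in a fixed compactly generated stable category $\bfk$. This covers the coefficients of \cite{Zha}; no monoidal structure on $\bfk$ will be used. We write $\Hom$ for mapping spectra. For a full stable subcategory $\mathcal C$, the complements ${}^\perp\mathcal C$ and $\mathcal C^\perp$ consist of the objects $G$ with $\Hom(G,T)=0$, respectively $\Hom(T,G)=0$, for all $T\in\mathcal C$. A subset of $T^*M$ is conic if it is stable under $\bR_{>0}$.

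\section{Microsupport and half-spaces}\label{sec:ss}

We refer to \cite{Vol} for the operations on $\bfk$-valued sheaves. Let $i_\Sigma\colon\Sigma\to M$ be the inclusion of a locally closed subset. For $c\in\bfk$, we denote by $c_\Sigma$ the constant sheaf on $\Sigma$ with value $c$, extended by zero to $M$. For $G\in\Sh(M)$, we put $\Gamma_\Sigma G=i_{\Sigma*}i_\Sigma^!G$. By adjunction,
\begin{equation}\label{eq:adj}
\Hom(c_\Sigma,G)\simeq\Hom\bigl(c,\Gamma(\Sigma;i_\Sigma^!G)\bigr).
\end{equation}
If $\Sigma$ is open in a locally closed set $H$, then $i_\Sigma^!G=(i_H^!G)|_\Sigma$. Hence, for $x\in H$,
\begin{equation}\label{eq:stalk}
(\Gamma_HG)_x\simeq\varinjlim_{\Sigma}\Gamma(\Sigma;i_\Sigma^!G),
\end{equation}
where $\Sigma$ runs over any basis of open neighborhoods of $x$ in $H$.

\begin{Def}[{\cite[Definition 5.1.2]{KS}, \cite{RS}}]\label{def:ss}
The complement of the \emph{microsupport} $SS(G)$ is the largest open set $\Omega\subset T^*M$ with the following property: $(\Gamma_{\{\varphi\geq0\}}G)_x=0$ for every $x\in M$ and every $C^1$ function $\varphi$ defined near $x$ with $\varphi(x)=0$ and $d\varphi(x)\in\Omega$.
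\end{Def}

It is immediate that the microsupport is conic, closed, local on $M$ and invariant under shifts, and that it can only shrink on passing to a direct summand. So is the \emph{triangle inequality}: in a fiber sequence, the microsupport of each term lies in the union of those of the other two. A morphism is an \emph{isomorphism on} an open set $\Omega\subset T^*M$ if the microsupport of its cofiber does not meet $\Omega$.

We need one textbook computation \cite[Proposition 5.3.3]{KS}. If $f$ is a $C^1$ function without critical points on a manifold $B$, then
\begin{equation}\label{eq:half}
SS(c_{\{f\geq0\}})\subset\{\lambda\,df(y): y\in B,\ \lambda\geq0\}\qquad\text{for all }c\in\bfk.
\end{equation}

\begin{RMK}
For completeness, here is a verification of \eqref{eq:half} for our coefficients. The right-hand side is closed. Suppose that $\varphi(x)=0$ and that $d\varphi(x)$ lies outside it. We may assume $f(x)\geq0$, since otherwise the sheaf vanishes near $x$. Choose coordinates $(y',y_n)$ centered at $x$ in which $\partial_nf>0>\partial_n\varphi$ near $x$, and consider the boxes $W=\{|y'|<\delta',\,|y_n|<\delta\}$ with $0<\delta'\ll\delta\ll1$. The sets $W\cap\{f\geq0\}$ and $W\cap\{f\geq0\}\cap\{\varphi<0\}$ both deformation retract along the $y_n$-direction onto the disk $W\cap\{y_n=\delta/2\}$. By homotopy invariance of cohomology with constant coefficients \cite{HPT}, the restriction of sections of $c_{\{f\geq0\}}$ from $W$ to $W\cap\{\varphi<0\}$ is invertible. Its fiber is $\Gamma(W;\Gamma_{\{\varphi\geq0\}}c_{\{f\geq0\}})$, so the stalk in Definition~\ref{def:ss} vanishes.
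\end{RMK}

\section{The cut-off functors}\label{sec:verdier}

For every conic closed set $Z\subset T^*M$, the stable subcategory $\Sh_Z(M)\subset\Sh(M)$ is closed under small limits and colimits. This is \cite[Exercise V.7]{KS}. A proof, based on the non-characteristic deformation lemma, is given in \cite[Section 3]{GV}; see \cite[Section 2]{Zha2} for general coefficients. Consequently $\Sh_Z(M)$ is presentable \cite{RaS}, and its inclusion $\iota$ has a left adjoint $\iota^*$ and a right adjoint $\iota^!$ \cite[Corollary 5.5.2.9]{HTT}. We use these standard facts only to make the following definition.

\begin{Def}
Let $U=T^*M\setminus Z$. Put $L_Z=\iota\iota^*$ and $R_Z=\iota\iota^!$, and define $L_U$ and $R_U$ by completing the unit and the counit to fiber sequences
\begin{equation}\label{eq:fiber}
L_U\to\id\to L_Z,\qquad R_Z\to\id\to R_U.
\end{equation}
\end{Def}

These are the functors of \cite[Section 4]{Zha}. There $L_U$ and $R_U$ are introduced through the quotient $\Sh(M)/\Sh_Z(M)$, and they fit into the same fiber sequences.

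For $F\in\Sh(M)$ and $T\in\Sh_Z(M)$, adjunction gives isomorphisms
\begin{equation}\label{eq:univ}
\Hom(L_Z(F),T)\xrightarrow{\ \sim\ }\Hom(F,T),\qquad \Hom(T,R_Z(F))\xrightarrow{\ \sim\ }\Hom(T,F).
\end{equation}
Together with \eqref{eq:fiber}, they show that
\begin{equation}\label{eq:where}
L_Z(F),\,R_Z(F)\in\Sh_Z(M),\qquad L_U(F)\in{}^\perp\Sh_Z(M),\qquad R_U(F)\in\Sh_Z(M)^\perp.
\end{equation}

We can now reduce the cut-off lemma to the result of the next section.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) The conditions on $F$ are necessary by \eqref{eq:where}. Conversely, if $F\in\Sh_Z(M)$, then the unit and the counit are invertible at $F$ because $\iota$ is fully faithful. If $F\in{}^\perp\Sh_Z(M)$, then \eqref{eq:univ} with $T=L_Z(F)$ gives $L_Z(F)=0$, so $L_U(F)\to F$ is invertible. Likewise, $F\in\Sh_Z(M)^\perp$ gives $R_Z(F)=0$, so $F\to R_U(F)$ is invertible.

(2)(a) The two cofibers are $L_Z(F)$ and $R_Z(F)[1]$, which lie in $\Sh_Z(M)$.

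(2)(b) The two cofibers are $L_U(F)[1]$ and $R_U(F)$. The conic closed sets $Z$ and $\overline U$ cover $T^*M$. By \eqref{eq:where} and Proposition~\ref{prop:key}, both cofibers therefore have microsupport in $\overline U=T^*M\setminus\Int(Z)$.
\end{proof}

\section{Microsupport of the semi-orthogonal complements}\label{sec:key}

We begin by choosing the neighborhoods to be used in \eqref{eq:stalk}.

\begin{Lemma}\label{lem:lens}
Let $\Omega\subset T^*M$ be a conic open set, and let $\varphi$ be a $C^1$ function defined near $x\in M$, with $\varphi(x)=0$ and $d\varphi(x)\in\Omega$. Then $x$ has a basis of open neighborhoods $\Sigma$ in $\{\varphi\geq0\}$ such that $SS(c_\Sigma)\subset\overline\Omega$ for all $c\in\bfk$.
\end{Lemma}

\begin{proof}
Let $B$ be an arbitrarily small open neighborhood of $x$ in $M$. Choose a smooth function $\rho\geq0$ with compact support in $B$ and with $\rho(x)>0$, and put
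\[\Sigma=\{y\in B: 0\leq\varphi(y)<\rho(y)\}.\]
This is an open neighborhood of $x$ in $\{\varphi\geq0\}$. It is contained in $\supp\rho$, so $SS(c_\Sigma)\subset T^*B$.

If $d\varphi(x)=0$, then $T^*B\subset\Omega$ for $B$ small, because $\Omega$ is open and conic, and we are done.

Otherwise, take $B$ so small that $d\varphi$ maps $B$ into the open set $\Omega\setminus0_M$. Since $\rho$ has compact support, after multiplying it by a small positive constant we may assume that $d(\varphi-\rho)$ also maps $B$ into $\Omega\setminus0_M$. On $B$ there is an excision fiber sequence
\[c_\Sigma\to c_{\{\varphi\geq0\}}\to c_{\{\varphi-\rho\geq0\}}.\]
By \eqref{eq:half}, the last two terms have microsupport in $\bR_{\geq0}\cdot\Omega\subset\overline\Omega$. The triangle inequality concludes the proof.
\end{proof}

\begin{Prop}\label{prop:key}
Let $Z,X\subset T^*M$ be conic closed sets with $Z\cup X=T^*M$. Then
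\[\textup{(i)}\ \ \Sh_Z(M)^\perp\subset\Sh_X(M),\qquad\qquad\textup{(ii)}\ \ {}^\perp\Sh_Z(M)\subset\Sh_X(M).\]
\end{Prop}

\begin{proof}
Put $V=T^*M\setminus X$. This is a conic open set, and $\overline V\subset Z$.

(i) Let $G\in\Sh_Z(M)^\perp$, and let $\varphi$ satisfy $\varphi(x)=0$ and $d\varphi(x)\in V$. For each neighborhood $\Sigma$ given by Lemma~\ref{lem:lens} with $\Omega=V$, and each $c\in\bfk$, we have $c_\Sigma\in\Sh_Z(M)$ and hence $\Hom(c_\Sigma,G)=0$. As $c$ is arbitrary, \eqref{eq:adj} gives $\Gamma(\Sigma;i_\Sigma^!G)=0$. Then \eqref{eq:stalk} gives $(\Gamma_{\{\varphi\geq0\}}G)_x=0$. By Definition~\ref{def:ss}, $SS(G)\cap V=\varnothing$.

(ii) Let $G\in{}^\perp\Sh_Z(M)$, and consider the second fiber sequence of \eqref{eq:fiber} for the closed set $X$:
\[R_X(G)\to G\to R_V(G).\]
By \eqref{eq:where}, and by (i) with $Z$ and $X$ exchanged, we have $R_V(G)\in\Sh_X(M)^\perp\subset\Sh_Z(M)$. The second arrow is therefore zero. Thus $G$ is a direct summand of $R_X(G)$, and $SS(G)\subset X$.
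\end{proof}

\begin{RMK}
If $\bfk\neq0$, no closed set smaller than $\overline U$ can serve in Theorem~\ref{thm:main}(2)(b). Indeed, for $c\neq0$ the skyscraper sheaf $F=c_{\{x\}}$ has microsupport $T_x^*M$. By (2)(a) and the triangle inequality, both $SS(L_U(F))$ and $SS(R_U(F))$ then contain $U\cap T_x^*M$.
\end{RMK}

\begin{RMK}
The method of \cite{Zha} also bounds the microsupport of the kernel of $L_U$ in $T^*(M\times M)$. That bound is not part of the cut-off lemma, and we neither use nor reprove it.
\end{RMK}

\begin{thebibliography}{GKS12}

\bibitem[GKS12]{GKS} S.~Guillermou, M.~Kashiwara and P.~Schapira, \emph{Sheaf quantization of Hamiltonian isotopies and applications to nondisplaceability problems}, Duke Math. J. \textbf{161} (2012), 201--245.

\bibitem[GS14]{GS} S.~Guillermou and P.~Schapira, \emph{Microlocal theory of sheaves and Tamarkin's non displaceability theorem}, in: Homological mirror symmetry and tropical geometry, Springer, 2014; arXiv:1106.1576.

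\bibitem[GV24]{GV} S.~Guillermou and C.~Viterbo, \emph{The singular support of sheaves is $\gamma$-coisotropic}, Geom. Funct. Anal. \textbf{34} (2024); arXiv:2203.12977.

\bibitem[HPT23]{HPT} P.~J.~Haine, M.~Porta and J.-B.~Teyssier, \emph{The homotopy-invariance of constructible sheaves}, Homology Homotopy Appl. \textbf{25} (2023).

\bibitem[JT24]{JT} X.~Jin and D.~Treumann, \emph{Brane structures in microlocal sheaf theory}, J. Topol. \textbf{17} (2024).

\bibitem[KS90]{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss. 292, Springer, 1990.

\bibitem[Kuo23]{Kuo} C.~Kuo, \emph{Wrapped sheaves}, Adv. Math. \textbf{415} (2023), 108882.

\bibitem[Lur09]{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem[RaS22]{RaS} S.~Ragimov and T.~M.~Schlank, \emph{The $\infty$-categorical reflection theorem and applications}, arXiv:2207.09244.

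\bibitem[RS18]{RS} M.~Robalo and P.~Schapira, \emph{A lemma for microlocal sheaf theory in the $\infty$-categorical setting}, Publ. Res. Inst. Math. Sci. \textbf{54} (2018), 379--391.

\bibitem[Tam18]{Tam} D.~Tamarkin, \emph{Microlocal condition for non-displaceability}, in: Algebraic and analytic microlocal analysis, Springer, 2018.

\bibitem[Vol21]{Vol} M.~Volpe, \emph{The six operations in topology}, arXiv:2110.10212.

\bibitem[Zha25]{Zha2} B.~Zhang, \emph{A remark on continuous K-theory and Fourier--Sato transform}, arXiv:2506.02329.

\bibitem[Zha26]{Zha} B.~Zhang, \emph{Non-linear microlocal cut-off functors}, Rend. Sem. Mat. Univ. Padova \textbf{156} (2026), 19--44; arXiv:2406.02725. Numbering follows the arXiv version.

\end{thebibliography}

\end{document}
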